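\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newenvironment{problemdef}[1]{\begin{description}\item[\normalfont #1:]}{\end{description}}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ann}{ann}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\NC}{\ensuremath{\mathsf{NC}}}
\newcommand{\PT}{\ensuremath{\mathsf{P}}}
\newcommand{\VEC}{\textup{\textsc{Vec}}}
\newcommand{\SUB}{\textup{\textsc{Sub}}}
\newcommand{\INT}{\textup{\textsc{Int}}}
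\newcommand{\SI}{\textup{\textsc{String Isomorphism}}}

\title{Finding Isomorphisms in Solvable Groups\\ of Bounded Derived Length is in NC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luks's method finds, in polynomial time, the isomorphisms between two strings
that lie in a given solvable permutation group. Whether this is possible in \NC{}
has been open since the 1980s, even for $2$-groups. We prove that it is possible
whenever the derived length is bounded. The orbit sizes, the nilpotency class
and the primes involved are unrestricted.
\begin{itemize}
\item For groups of any fixed derived length, string isomorphism, hypergraph
 isomorphism, code equivalence and coset intersection are in \NC. So is the
 transporter problem for vectors and for subspaces in linear representations of
 small characteristic.
\item Isomorphisms in such a group that also satisfy a CNF of Lubiw-style
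 constraints on $O(\log n)$ variables can be counted in \NC.
\item String isomorphism needs only $n^{o(1)}$ space for solvable groups of
 derived length $o(\sqrt{\log n})$, and for $p$-groups of derived length
 $o(\log n/\log\log n)$. The largest possible derived length is $\Theta(\log n)$.
\item Canonical forms can be computed within the same bounds. In contrast,
 computing the lexicographic canonical form is \PT-hard already for derived
 length~$2$.
\end{itemize}
The main tool is an annihilator argument. It removes an abelian normal subgroup
from the problem in logarithmically many rounds, where a layer-by-layer
approach needs polynomially many. The case of arbitrary $2$-groups remains open.
\end{abstract}

\section{Introduction}

The fastest algorithms for Graph Isomorphism (GI) are group-theoretic. Babai's
quasipolynomial bound~\cite{Bab16} was recently improved to $n^{o(\log n)}$
by Hajiaghayi and JafariRaviz~\cite{HJ26} and by Chen and Li~\cite{CL26}. Much
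less is known about parallel time and space. GI is hard for the determinant
class~\cite{Tor04}, but it is not known to be \PT-hard, and the parallel version
of Babai's algorithm in~\cite{PPR20} takes polynomial time.

One way to study GI is to put additional constraints on the isomorphism.
Lubiw~\cite{Lub81} showed that forbidding individual assignments $u\mapsto v$
makes the problem $\mathsf{NP}$-complete. Arvind, K\"obler, Kuhnert and
Tor\'an~\cite{AKKT17} allowed a CNF formula of such conditions and obtained
fixed-parameter algorithms. The constraint on which the group-theoretic
algorithms rest is membership in a given group.

\begin{problemdef}{\SI}
Given generators of $G\le\Sym(\Omega)$, where $|\Omega|=n$, and two strings
$x,y\colon\Omega\to\Sigma$, compute the set of all $g\in G$ that map $x$ to~$y$.
\end{problemdef}

For solvable $G$, Luks's algorithm~\cite{Luk82,BL83} takes polynomial time. It
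treats the orbits one after another, and the group left by each orbit is the
input for the next. Babai, Luks and Seress~\cite{BLS87} put membership, order and
pointwise stabilizers into \NC, building on work of Luks and
McKenzie~\cite{LM88}. That work left open the parallel complexity of setwise
stabilizers in $2$-groups, and with it that of trivalent graph isomorphism.

Some special cases are known to be in \NC. For abelian groups the problem reduces
to linear congruences~\cite{MC87}. Luks~\cite{Luk86} handled groups with bounded
orbits; see also~\cite{AKV05}. Recent work on group isomorphism treats groups
whose degree is logarithmic in the input size~\cite{Lev26}. To our knowledge, no
\NC{} algorithm was known for groups of derived length~$2$. A typical hard case is
a subgroup of $(\Z_2\wr\Z_k)^k$, with $k$ a power of two. Its degree is $2k^2$.
Working through the orbits can take $k$ rounds, and so can working down a central
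series.

In this paper we settle the problem for every fixed derived length.

\begin{theorem}\label{thm:main}
For every fixed $\ell$, the following are computable in \NC{} for solvable groups
$G,H\le\Sym(\Omega)$ of derived length at most~$\ell$, given by generators:
\begin{enumerate}[nosep,label=(\alph*)]
\item the set of $g\in G$ that map one given string to another;
\item the same for two hypergraphs on $\Omega$, with hyperedges of any size;
\item the same for two linear codes in $\F_p^\Omega$, with the prime $p$ given in unary;
\item the intersection $G\sigma\cap H\tau$, for $\sigma,\tau\in\Sym(\Omega)$.
\end{enumerate}
In (a)--(c), canonical forms under $G$ are computable in \NC{} as well.
\end{theorem}

The proof is an induction on $\ell$ for three more general problems: transporting
a vector in a linear representation, transporting a subspace, and intersecting
cosets. Luks~\cite{Luk92} studied vector and subspace stabilizers in solvable
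matrix groups in the sequential setting. Sections~\ref{sec:int}
and~\ref{sec:ss} adapt familiar sequential ideas: descent along a normal series,
decomposition into homogeneous components, and recursion on orbits and blocks.

The new step is in Section~\ref{sec:main}. The last nontrivial term of the
derived series generates a commutative matrix algebra. Its radical may need
polynomially many steps to annihilate the input vector~$v$. We first stabilize
the \emph{annihilator} of $v$, which is a problem of smaller derived length. We
then stabilize $v$ in just two layers of the radical series. This halves the
number of layers that remain.

The bounds stay nontrivial when $\ell$ grows. In Section~\ref{sec:p} we sharpen
them for $p$-groups and obtain the following.

\begin{theorem}\label{thm:space}
\SI{} can be solved in space $n^{o(1)}$ for solvable groups of derived length
$o(\sqrt{\log n})$, and for $p$-groups of derived length
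$o(\log n/\log\log n)$. The latter include all $p$-groups with
$p=(\log n)^{\omega(1)}$. For fixed $\varepsilon>0$, the problem is in \NC{} for
all $p$-groups with $p\ge n^\varepsilon$.
\end{theorem}

Hence none of these cases is \PT-hard under logspace reductions, unless all of
\PT{} can be decided in space $n^{o(1)}$. This falls short of the general
question. The $2$-groups that arise from trivalent graphs can have derived length
$\Theta(\log n)$, and for them our bounds give nothing.

In Section~\ref{sec:appl} we derive parts (a)--(d) of Theorem~\ref{thm:main} and
add the CNF constraints of~\cite{AKKT17}. Section~\ref{sec:canon} treats
canonical forms.

\section{Preliminaries}

Groups act on the right, and logarithms are binary. The derived series of $G$ is
$G=G^{(0)}\ge G^{(1)}\ge\dotsb$. A solvable group of degree $n$ has derived length
$O(\log n)$~\cite{Dix68}, so we always assume $\ell=O(\log n)$. If $G$ acts on a
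set containing $a$ and $b$, their \emph{transporter} is
$\Tr_G(a,b)=\{g\in G\mid a^g=b\}$. It is empty or a coset $G_ag$ of the stabilizer
of~$a$. We represent a coset by one element and generators of the subgroup.

Let $\pi$ be a $G$-equivariant map. To \emph{restrict along $\pi$} means to compute
$\Tr_G(\pi(a),\pi(b))$, to stop with the empty answer if this set is empty, and
otherwise, if it equals $Hg$, to replace $G$ by $H$ and $b$ by $b^{g^{-1}}$. This is
justified by $\Tr_G(a,b)=\Tr_H(a,b^{g^{-1}})\,g$. We leave the final
multiplication by $g$ implicit. After the restriction, $\pi(a)=\pi(b)$, and $G$
fixes this object.

We call a task \emph{easy} if it is solved by logspace-uniform circuits of
polynomial size and polylogarithmic depth.

\begin{theorem}[\cite{BLS87,LM88}]\label{thm:bls}
For a permutation group given by generators, it is easy to test membership and to
compute the order, normal closures, the derived series, the orbits, and the
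pointwise stabilizer of a set. For a transitive group of degree at least $2$, it
is easy to find a system of at least two blocks on which it acts primitively.
\end{theorem}

We keep generating sets small by deleting each generator that lies in the group
generated by its predecessors. It is also easy to compute a \emph{pointwise
transporter} $\{g\in G\mid u_i^g=v_i\text{ for all }i\}$. Indeed, let $G\wr\Z_2$
act on $\Omega\times\Omega$. The pointwise stabilizer of the pairs $(u_i,v_i)$
has a generator outside $G\times G$ exactly if the transporter is nonempty, and
such a generator yields one of its elements. The same applies to any other
explicit action of $G$, by adding its points to~$\Omega$.

Primes are given in unary. Linear algebra over $\F_p$ is easy~\cite{BGH82,Mul87}.
Our algebras contain $1$. The \emph{radical} of a finite commutative algebra is its
ideal of nilpotent elements, and the quotient by it is a product of fields. We
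need the following standard facts; for (c) compare~\cite{FT88}.

\begin{lemma}\label{lem:alg}
Given commuting $D\times D$ matrices over $\F_p$, it is easy to compute
\begin{enumerate}[nosep,label=(\alph*)]
\item the algebra $A$ that they generate, its radical $J$, and $J^2,\dots,J^D=0$;
\item the primitive idempotents of $A$, if $J=0$;
\item the power $a^r$, for $a\in A$ and $r$ given in binary.
\end{enumerate}
\end{lemma}
\begin{proof}
We obtain $A$ and the powers of $J$ by repeated squaring of subspaces. The map
$\phi(a)=a^p$ is linear on $A$, and $J=\ker\phi^D$. If $J=0$, the primitive
idempotents form a basis of $B=\ker(\phi-1)$. Compute any basis of~$B$. For each
of its members $b$, the elements $1-(b-c)^{p-1}$ with $c\in\F_p$ are orthogonal
idempotents with sum~$1$. Multiply these families together along a balanced binary
tree, discarding zeros. Each family that arises has at most $D$ members, and the
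last one consists of the primitive idempotents. Finally,
$a^r=\prod_i\phi^i(a)^{r_i}$, where the $r_i$ are the base-$p$ digits of~$r$.
\end{proof}

A \emph{$G$-module} is a space $M=\F_p^D$ with a linear action of~$G$. The action is
given by a Boolean circuit that maps each $g\in G$ to its matrix. In the following
problems, $G$ is a solvable permutation group.

\begin{problemdef}{$\VEC(\ell)$}
Given a $G$-module $M$ on which $G^{(\ell)}$ acts trivially, and $v,w\in M$,
compute $\Tr_G(v,w)$.
\end{problemdef}
\begin{problemdef}{$\SUB(\ell)$}
Given such a module and subspaces $U,W\le M$, compute $\Tr_G(U,W)$.
\end{problemdef}
\begin{problemdef}{$\INT(\ell)$}
Given cosets $H_1g_1,\dots,H_kg_k\subseteq G$ with $G^{(\ell)}\le H_i$ for all~$i$,
compute their intersection.
\end{problemdef}

We call these the problems of \emph{level}~$\ell$. At level $0$ they are trivial.
Since $H^{(\ell)}\le G^{(\ell)}$ for $H\le G$, an instance of $\VEC(\ell)$ or
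$\SUB(\ell)$ remains one when the group shrinks.

A problem \emph{reduces} to others if it becomes easy once we allow oracle gates
for these problems and for evaluating the given action. The constants in our
reductions do not depend on~$\ell$. A reduction must supply circuits for the
modules in its queries. Each of these modules will either have an easy action, or
arise from the given action by a bounded number of standard constructions:
subquotients, direct sums, spaces of linear maps, extension of scalars, and
homogeneous coordinates. In the second case its circuit is the given circuit
followed by an easy computation.

\section{Translations and coset intersection}\label{sec:int}

In Sections~\ref{sec:int}--\ref{sec:main} we assume $\ell\ge1$. We begin with the
case where $G^{(\ell-1)}$ acts by translations.

\begin{lemma}\label{lem:transl}
Let $L=\bigoplus_pL_p$, where each $L_p$ is an $\F_p$-space given with coordinates.
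Let $G$ act on $L$ by affine maps, and suppose that $N=G^{(\ell-1)}$ acts by
translations. Then computing $\Tr_G(v,w)$ for $v,w\in L$ reduces to
$\VEC(\ell-1)$ and $\INT(\ell-1)$. If only one prime occurs, a single query to
$\VEC(\ell-1)$ suffices.
\end{lemma}
\begin{proof}
Let $T=\bigoplus_pT_p$ be the group of translation vectors of~$N$. As $N$ is
normal, $T$ is invariant under the linear parts of the elements of~$G$. So $G$ acts
affinely on each $L_p/T_p$, and $N$ acts trivially there. This action extends to a
linear action on $(L_p/T_p)\oplus\F_p$, in which a point $u$ corresponds to $(u,1)$.
We solve these instances of $\VEC(\ell-1)$ in parallel. All the stabilizers contain
$N$, so $\INT(\ell-1)$ intersects the answers. Thus we can restrict along
$L\to L/T$.

Now $G$ still contains $N$ and preserves $v+T=w+T$, and $N$ is transitive on this
set. Let $N$ act by addition on disjoint copies of the fields $\F_p$, one for each
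coordinate of~$L$. Pointwise transporters in this action give us $N_v$, and for
any $u\in v+T$ an element of $N$ that maps $v$ to~$u$. Taking $u=w$ gives an element
of the transporter. For each generator $g$ of $G$, find $t_g\in N$ with
$v^{t_g}=v^g$. The elements $gt_g^{-1}$ together with $N_v$ generate a subgroup
$S\le G_v$ with $SN=G$. Hence $G_v=S(G_v\cap N)=S$.
\end{proof}

\begin{lemma}\label{lem:int}
$\INT(\ell)$ reduces to $\VEC(\ell-1)$ and $\INT(\ell-1)$.
\end{lemma}
\begin{proof}
Using a balanced binary tree, it suffices to intersect two cosets $H_1g_1$
and~$H_2g_2$. Let $c=g_1g_2^{-1}$, and let $Q=H_1\times H_2$ act on $G$ and its
quotient groups by $z^{(x,y)}=x^{-1}zy$. We compute the transporter from $1$ to $c$
in $G/G^{(\ell)}$. Since $G^{(\ell)}\le H_2$, its first components are exactly the
$x\in H_1$ with $xc\in H_2$. The corresponding elements $xg_1$ form
$H_1g_1\cap H_2g_2$.

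Let $r$ be the product of all primes up to~$n$. Between $G^{(j)}$ and $G^{(j+1)}$
insert the preimages of the groups of $r^e$-th powers in $G^{(j)}/G^{(j+1)}$, for
$e\le\log n$. Every prime power that divides the order of a permutation is at
most~$n$. We therefore get a normal series $G=G_0\ge\dots\ge G_s=G^{(\ell)}$ with
$s=O(\ell\log n)$, whose factors are abelian of squarefree exponent. The Sylow
$p$-subgroup of a factor is generated by the $p$-parts of its generators.
Membership tests, all made in parallel, select a basis from these and determine the
coordinates of any element.

We restrict along the maps to $G/G_1,\dots,G/G_s$ in turn. After $i$ steps, $c\in G_i$
and $x^{-1}y\in G_i$ for all $(x,y)\in Q$. So $Q$ acts on $L=G_i/G_{i+1}$ by the
affine maps
\[z\mapsto(x^{-1}y)\cdot(y^{-1}zy).\]
There is a $j\le\ell-1$ with $G^{(j+1)}\le G_{i+1}\le G_i\le G^{(j)}$. The group
$G^{(j)}$ centralizes $L$, and $Q^{(\ell-1)}\le G^{(j)}\times G^{(j)}$. Hence
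$Q^{(\ell-1)}$ acts by translations, and Lemma~\ref{lem:transl} performs the next
step.
\end{proof}

\section{Semisimple instances}\label{sec:ss}

In an instance of $\VEC(\ell)$ or $\SUB(\ell)$, the matrices of $G^{(\ell-1)}$
commute. We call the instance \emph{semisimple} if the algebra that they generate
has radical zero. In this section we reduce such instances to the case of scalar
matrices. We use Luks's recursion~\cite{Luk82}, except that different orbits are
treated in parallel and the answers are merged afterwards.

\begin{theorem}[\cite{Pal82,Wol82}]\label{thm:pw}
A solvable primitive group of degree $k$ has order at most $k^4$.
\end{theorem}

Let $G$ act on an explicit set~$I$. Suppose that each $\Delta\subseteq I$ has a set of
\emph{objects over $\Delta$}, on which the setwise stabilizer of $\Delta$ acts. Suppose
also that for every ordered partition $\Delta=\Delta_1\cup\Delta_2$, an object $a$ over
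$\Delta$ has easily computed \emph{parts} $a_1$ over $\Delta_1$ and $a_2$
over~$\Delta_2$. Taking parts must commute with the elements of $G$ that stabilize
both $\Delta_1$ and~$\Delta_2$. A \emph{merge} is the task of computing $\Tr_H(a,b)$
from $\Tr_H(a_1,b_1)$ and $\Tr_H(a_2,b_2)$, for a group $H$ of such elements.

\begin{lemma}\label{lem:luks}
For solvable $G$, computing transporters of objects over $I$ reduces to merges and
to computing transporters of objects over single points $i\in I$, under subgroups
of~$G_i$.
\end{lemma}
\begin{proof}
Consider $H\le G$ and objects $a,b$ over an $H$-invariant set $\Delta$ with
$|\Delta|>1$. If $H$ is intransitive on $\Delta$, divide its orbits into two families
whose cardinalities differ by at most one. Recurse on the two unions in parallel,
and merge.

If $H$ is transitive, let $H_0$ be the kernel of a primitive action on $k\ge2$
blocks. It has index at most $k^4$. To list a transversal, start from the generators
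and the identity. Then form all pairwise products $O(\log k)$ times, each time
keeping one element for every permutation of the blocks that occurs. Compute the
sets $\Tr_{H_0}(a,b^{t^{-1}})\,t$ in parallel, for all $t$ in the transversal. Their
union is $\Tr_H(a,b)$. If the nonempty ones have representatives $r_1,r_2,\dots$,
then $H_a$ is generated by $(H_0)_a$ and the elements $r_ir_1^{-1}$.

A transitive step at least halves the orbit size, and at most $\lceil\log|I|\rceil$
intransitive steps occur in a row. So the recursion has depth $O(\log^2|I|)$. A call
whose orbits have size at most $o$ has at most $|\Delta|\,o^4$ leaves. This follows by
induction, since in the transitive case $k^4\cdot|\Delta|\,(o/k)^4=|\Delta|\,o^4$.
\end{proof}

The next lemma performs merges for subspaces.

\begin{lemma}\label{lem:merge}
Consider an instance of $\SUB(\ell)$ and a submodule $M_1\le M$. Suppose that we know
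$\Tr_G(U\cap M_1,W\cap M_1)$ and the transporter of the images of $U$ and $W$ in
$M/M_1$. Then $\Tr_G(U,W)$ can be computed with one query to $\INT(\ell)$ and one to
$\VEC(\ell)$.
\end{lemma}
\begin{proof}
Intersect the two cosets and restrict. Now $X=U\cap M_1=W\cap M_1$ and
$Y=U+M_1=W+M_1$ are submodules, and $U/X$ and $W/X$ are linear complements of $M_1/X$
in $Y/X$. Let $\pi_U$ be the projection onto $M_1/X$ with kernel $U/X$, and define
$\pi_W$ likewise. Both lie in the module $\Hom_{\F_p}(Y/X,M_1/X)$, on which $G$ acts by
conjugation and $G^{(\ell)}$ acts trivially. We have $U^g=W$ if and only if
$g^{-1}\pi_Ug=\pi_W$.
\end{proof}

\begin{lemma}\label{lem:scalar}
Let $K$ be a given field of matrices on the $G$-module $M$. Suppose that $K$ commutes
with $G$ and contains the matrices of $G^{(\ell-1)}$. Then computing transporters of
$K$-subspaces, and of vectors, reduces to $\SUB(\ell-1)$.
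\end{lemma}
\begin{proof}
The group $G$ acts on $\End_K(M)$ by conjugation, and $G^{(\ell-1)}$ acts trivially.
The map $U\mapsto\{f\in\End_K(M)\mid Mf\subseteq U\}$ is equivariant. It is injective
on $K$-subspaces, because each of them is the image of a $K$-linear projection. This
proves the claim for subspaces.

For vectors we may assume $v,w\ne0$. Restrict along $v\mapsto vK$. Then $w=vc$ with
$c\in K^\times$, and $v^g=v\theta(g)$ for a homomorphism $\theta\colon G\to K^\times$.
We must solve $\theta(g)=c$. Let $E=\operatorname{lcm}(1,\dots,n)$, where we may assume
$n\ge2$, and let $q$ range over the maximal prime powers dividing~$E$. The numbers
$E/q$ have greatest common divisor~$1$. So $\theta(g)=c$ holds exactly if
$\theta(g)^{E/q}=c^{E/q}$ for all~$q$.

The group $C_q=\{\theta(g)^{E/q}\mid g\in G\}$ is cyclic of order dividing $q\le n$. As
this is a prime power, $C_q$ is generated by the image of one generator of~$G$, and we
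can list it using Lemma~\ref{lem:alg}. If $c^{E/q}\notin C_q$ for some $q$, there is no
solution. Otherwise let $g$ act on each $C_q$ by multiplication with $\theta(g)^{E/q}$.
The solutions form the pointwise transporter from the points $1\in C_q$ to the points
$c^{E/q}\in C_q$.
\end{proof}

\begin{lemma}\label{lem:ss}
Semisimple instances of $\VEC(\ell)$ reduce to $\SUB(\ell-1)$ and $\INT(\ell)$.
Semisimple instances of $\SUB(\ell)$ reduce to $\SUB(\ell-1)$, $\INT(\ell)$ and
$\VEC(\ell)$.
\end{lemma}
\begin{proof}
Let $A$ be the algebra generated by the matrices of $G^{(\ell-1)}$, and let $I$ be its
set of primitive idempotents. As $G$ normalizes $A$, it permutes $I$ and the summands
of $M=\bigoplus_{e\in I}Me$. We apply Lemma~\ref{lem:luks}. The objects over $\Delta$
are the vectors, or the subspaces, of $M_\Delta=\bigoplus_{e\in\Delta}Me$. The parts of
a vector are its two components, and a merge is an instance of $\INT(\ell)$. The parts
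of a subspace are its intersection with $M_{\Delta_1}$ and its projection to
$M_{\Delta_2}$, and merges are done by Lemma~\ref{lem:merge}.

It remains to treat one summand $Me$ under a subgroup $H$ that fixes~$e$. Here $K=Ae$ is
a field. It is normalized by $H$ and contains the matrices of $H^{(\ell-1)}$ on~$Me$.
Pass to $M'=K\otimes_{\F_p}Me$, with $H$ acting on the second factor. Replace a vector
$v$ by $1\otimes v$ and a subspace $U$ by $K\otimes U$. This does not change
transporters.

The algebra $A'=K\otimes_{\F_p}K$ acts on $M'$ and is normalized by~$H$. Since $K$ is
Galois over $\F_p$, this algebra is a product of copies of $K$, and
$A'e'=(K\otimes1)e'$ for each primitive idempotent~$e'$. Apply Lemma~\ref{lem:luks}
again, in the same way, to the primitive idempotents of~$A'$. The field $K\otimes1$
commutes with $H$ and with these idempotents, so all subspaces in this recursion are
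$(K\otimes1)$-invariant. At a single idempotent $e'$, the field $A'e'$ commutes with the
current group and contains the matrices of its $(\ell-1)$-th derived subgroup. Hence
Lemma~\ref{lem:scalar} applies.
\end{proof}

\section{Bounded derived length}\label{sec:main}

We now allow a nonzero radical~$J$. The series $M\ge MJ\ge MJ^2\ge\dotsb$ has
semisimple factors, but there are too many of them to treat one after another. The
following lemma lets us treat only two at a time and still halve their number.

\begin{lemma}\label{lem:key}
Let $A$ be a commutative ring with an ideal $J$, and let $v$ be an element of an
$A$-module $M_0$. Suppose that $vJ^h=0$, and that $\fa=\ann(v)=\{a\in A\mid va=0\}$
annihilates all of $M_0$. If $x_1,\dots,x_r\in A$ satisfy $vx_i\in M_0J^k$ for all~$i$,
and $kr\ge h$, then $x_1\dotsm x_r\in\fa$.
\end{lemma}
\begin{proof}
Let $S_j=\{a\in A\mid aJ^j\subseteq\fa\}$. Then $S_0=\fa$ and $1\in S_{kr}$. For
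$a\in S_{j+k}$ we have
\[vx_iaJ^j\subseteq M_0J^kaJ^j\subseteq M_0\fa=0,\]
so $x_ia\in S_j$. Starting from $a=1$ and applying this $r$ times proves the claim.
\end{proof}

To use the lemma we need a $G$-invariant module $M_0$ that contains $v$ and is
annihilated by $\ann(v)$. We get one by first making $\ann(v)$ invariant. This is a
problem of level $\ell-1$, because $G^{(\ell-1)}$ centralizes the algebra that it
generates.

\begin{algorithm}[$\texttt{Vector}_\ell(G,M,v,w)$]\label{alg:vec}\mbox{}\\
\textbf{Input:} An instance of $\VEC(\ell)$ with $v\ne0$ and $\dim M=D$.\\
\textbf{Output:} $\Tr_G(v,w)$.
\begin{enumerate}[nosep,label={\footnotesize\arabic*},ref=\arabic*]
\item \textbf{repeat} $\lceil\log D\rceil+1$ \textbf{times}
\item \qquad $A\leftarrow$ the algebra generated by the matrices of $G^{(\ell-1)}$;
 \ $J\leftarrow$ its radical
\item\label{l:ann} \qquad restrict along $u\mapsto\ann(u)\le A$
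 \hfill// $\SUB(\ell-1)$
\item \qquad $\fa\leftarrow\ann(v)$; \ $M_0\leftarrow\{u\in M\mid u\fa=0\}$
\item\label{l:one} \qquad restrict along $M_0\to M_0/M_0J$
 \hfill// Lemma~\ref{lem:ss}
\item\label{l:two} \qquad restrict along $M_0\to M_0/M_0J^2$
 \hfill// Lemma~\ref{lem:transl}
\item $C\leftarrow$ the space of vectors fixed by $G^{(\ell-1)}$
\item\label{l:end} \textbf{if} $w\in C$ \textbf{then return} $\Tr_G(v,w)$, computed in $C$
 \hfill// $\VEC(\ell-1)$
\item \textbf{return} $\varnothing$
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:vec}
Algorithm~\ref{alg:vec} reduces $\VEC(\ell)$ to the problems of level $\ell-1$.
\end{theorem}
\begin{proof}
The case $v=0$ is trivial. Consider one round, and let $h\ge1$ be minimal with
$vJ^h=0$. The group only shrinks, so the matrices of the current $G^{(\ell-1)}$ lie in
$A$ throughout the round. We first check that the three restrictions have the form
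stated in the comments.

The group $G$ acts on $A$ by conjugation, and $\ann(u^g)=g^{-1}\ann(u)g$. As $A$ is
commutative, $G^{(\ell-1)}$ acts trivially. So line~\ref{l:ann} is an instance of
$\SUB(\ell-1)$. After it, $\fa=\ann(v)=\ann(w)$, and $G$ normalizes $A$, $J$ and~$\fa$.
Hence $v,w\in M_0$, and $M_0$, $M_0J$ and $M_0J^2$ are invariant under both $G$ and~$A$.

On each of $M_0/M_0J$ and $M_0J/M_0J^2$, the algebra $A$ acts through a quotient of
$A/J$. Such a quotient has no nonzero nilpotent elements. In particular,
line~\ref{l:one} is a semisimple instance of $\VEC(\ell)$.

After line~\ref{l:one}, the coset $v+M_0J$ contains $w$ and is $G$-invariant. Modulo
$M_0J^2$, it is an affine space over $M_0J/M_0J^2$. Let $g\in G^{(\ell-1)}$ and
$x=g-1\in A$. Then $vx\in M_0J$, so Lemma~\ref{lem:key} with $k=1$ gives $x^h\in\fa$.
Thus $x$ is nilpotent on $M_0$, and therefore zero on $M_0J/M_0J^2$. This means that
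$G^{(\ell-1)}$ acts on the affine space by translations, so Lemma~\ref{lem:transl}
applies in line~\ref{l:two}.

Next we measure the progress. After line~\ref{l:two}, every $g\in G^{(\ell-1)}$
satisfies $v(g-1)\in M_0J^2$. Lemma~\ref{lem:key} with $k=2$ gives
\begin{equation}\label{eq:half}
 v(g_1-1)\dotsm(g_r-1)=0\qquad\text{for $r=\lceil h/2\rceil$ and all }
 g_1,\dots,g_r\in G^{(\ell-1)}.
\end{equation}
Let $A'$ and $J'$ be the algebra and the radical of the next round. Let $I'$ be the
ideal of $A'$ generated by the elements $g-1$ with $g\in G^{(\ell-1)}$. The quotient
$A'/I'$ is spanned by $1$, so $J'\subseteq I'$. By~\eqref{eq:half} and commutativity,
$v(J')^r=0$. Hence the next value of $h$ is at most $\lceil h/2\rceil$.

Initially $h\le D$, so the last round starts with $h=1$. For that round,
\eqref{eq:half} says that $v\in C$. The space $C$ is a submodule on which
$G^{(\ell-1)}$ acts trivially. So the transporter is empty if $w\notin C$, and
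otherwise line~\ref{l:end} is an instance of $\VEC(\ell-1)$.

There are $O(\log D)$ rounds. The remaining steps are easy by Theorem~\ref{thm:bls} and
Lemma~\ref{lem:alg}. The queries to $\INT(\ell)$ made by Lemma~\ref{lem:ss} are reduced
to level $\ell-1$ by Lemma~\ref{lem:int}.
\end{proof}

For subspaces, the layers of the radical series can be handled in parallel.

\begin{lemma}\label{lem:sub}
$\SUB(\ell)$ reduces to the problems of level $\ell-1$.
\end{lemma}
\begin{proof}
Let $J$ be the radical of the algebra generated by the matrices of $G^{(\ell-1)}$. For
$0\le i<j\le D$, let $M_{ij}=MJ^i/MJ^j$, and let $U_{ij}$ be the image of $U\cap MJ^i$ in
$M_{ij}$. Define $W_{ij}$ likewise. The instances $\Tr_G(U_{i,i+1},W_{i,i+1})$ are
semisimple, and we solve them in parallel by Lemma~\ref{lem:ss}.

Let $i<k<j$. By the modular law, $U_{ij}\cap M_{kj}=U_{kj}$. The image of $U_{ij}$ in
$M_{ij}/M_{kj}=M_{ik}$ is $U_{ik}$. So Lemma~\ref{lem:merge} combines the answers for two
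adjacent intervals. After $\lceil\log D\rceil$ rounds we have the answer for
$U_{0D}=U$. The queries to $\INT(\ell)$ and $\VEC(\ell)$ are handled by
Lemma~\ref{lem:int} and Theorem~\ref{thm:vec}.
\end{proof}

\begin{theorem}\label{thm:level}
Instances of $\VEC(\ell)$, $\SUB(\ell)$ and $\INT(\ell)$ of size $m$, in which the action
is given by a circuit of depth $(\log m)^{O(1)}$, are solved by uniform circuits of size
$m^{2^{O(\ell)}}$ and depth $2^{O(\ell^2)}(\log m)^{O(\ell)}$. For fixed $\ell$ they are
solved in \NC.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:int}, Theorem~\ref{thm:vec} and Lemma~\ref{lem:sub}, there is an
absolute constant $c$ such that each level reduces to the level below by oracle circuits
of size $m^c$ and depth $(\log m)^c$. Substitute these circuits $\ell$ times. All
instances then have size at most $m_*=m^{c^\ell}$. The resulting circuit has size
$m^{2^{O(\ell)}}$ and depth $(\log m_*)^{O(\ell)}$.

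It remains to evaluate the actions. Each reduction appends an easy computation to the
circuit for an action, or builds a new easy one. So all these circuits have size at most
$m_*$ and depth $\ell(\log m_*)^{O(1)}$. Evaluating them stays within the claimed bounds.
\end{proof}

\section{Strings, hypergraphs and CNF constraints}\label{sec:appl}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)--(d)]
Encode a string $x$ by the characteristic vector of $\{(u,x(u))\mid u\in\Omega\}$ in the
permutation module $\F_2^{\Omega\times\Sigma}$. Then (a) is an instance of $\VEC(\ell)$.
Part (c) is an instance of $\SUB(\ell)$.

For (d), let $G\times H$ act on $\Omega\times\Omega$. The pair $(g,h)$ maps the diagonal
to the graph of $g^{-1}h$, and $g\sigma=h\tau$ holds exactly if
$g^{-1}h=\sigma\tau^{-1}$. So (d) follows from (a).

For (b) we follow the approach of Miller~\cite{Mil83} and use Lemma~\ref{lem:luks} with
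$I=\Omega$. The objects over $\Delta$ are the families $E$ of subsets of $\Delta$, with
parts $E_i=\{e\cap\Delta_i\mid e\in E\}$. Over a single point the action is trivial. To
merge, intersect the two transporters and restrict. Both families now have the same
parts $E_1$ and $E_2$, and the group acts on $E_1\times E_2$. This set has polynomial
size, and both families are subsets of it. So (a) completes the merge.
\end{proof}

As in~\cite{AKKT17}, let $F$ be a CNF formula in variables $x_{u,v}$, and let $|F|$ be the
number of variables that occur in it. A permutation $g$ sets $x_{u,v}$ to true if
$u^g=v$, and to false otherwise. The inclusion--exclusion argument
of~\cite[Section~5]{AKKT17} now runs in parallel and needs no GI oracle.

\begin{corollary}
Fix $\ell$. Given two hypergraphs, a group $G$ of derived length at most $\ell$, and a
formula $F$, of total size $m$, the isomorphisms in $G$ that satisfy $F$ can be counted
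by uniform circuits of size $2^{O(|F|)}m^{O(1)}$ and depth $(|F|+\log m)^{O(1)}$.
\end{corollary}
\begin{proof}
Compute the coset of all isomorphisms in~$G$. For a set $S$ of variables, the
isomorphisms that make all of $S$ true form a translate of a pointwise transporter. So
their number $n_S$ is easy to compute. By M\"obius inversion of the truth table, write $F$
as a multilinear integer polynomial $\sum_Sc_S\prod_{x\in S}x$. The required number is
$\sum_Sc_Sn_S$.
\end{proof}

\section{Growing derived length}\label{sec:p}

The factor $2^{O(\ell^2)}$ in Theorem~\ref{thm:level} arises because the number of rounds
depends on the dimension, which grows from level to level. For $p$-groups we can use a
parameter that grows more slowly.

\begin{theorem}\label{thm:p}
\SI{} for $p$-groups of derived length $\ell\ge1$ is solved by uniform circuits of size
$n^{2^{O(\ell)}}$ and depth $(\log n)^{O(\ell)}$.
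\end{theorem}
\begin{proof}
We may assume $|\Sigma|\le2n$. Encode the strings in $\F_p^{\Omega\times\Sigma}$, for the
same prime~$p$. For an $\F_p$-module $M$ of a $p$-group, let $\lambda(M)$ be the least
length of a chain of submodules from $0$ to $M$ with trivial action on every factor. Then
$\lambda(M)\le\dim M$. The parameter does not increase when we pass to subgroups or
subquotients. For a direct sum it is the maximum over the summands, and
$\lambda(\Hom(M,M'))\le\lambda(M)+\lambda(M')$. We pass an upper bound $\lambda$ along
with each instance.

The radical $J$ in Section~\ref{sec:main} is now generated by the elements $g-1$ with
$g\in G^{(\ell-1)}$. Hence $MJ^\lambda=0$. Moreover, $G^{(\ell-1)}$ acts trivially in
every semisimple instance, so such an instance already has level $\ell-1$.

Algorithm~\ref{alg:vec} therefore needs only $\lceil\log\lambda\rceil+1$ rounds. Each
round makes three queries of level $\ell-1$, all with parameter at most $2\lambda$.

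In Lemma~\ref{lem:sub} only the first $\lambda$ layers occur. We restrict along all of them
at once, by one query to $\SUB(\ell-1)$ on their direct sum. Likewise, each of the
$\lceil\log\lambda\rceil$ rounds of merges is one restriction. It is computed by one query
to $\VEC(\ell)$ on the direct sum of the modules from Lemma~\ref{lem:merge}, which has
parameter at most $2\lambda$. No intersections are needed.

So an instance of level $\ell$ is solved by $O(\log^2(2\lambda))$ consecutive easy steps
and queries of level $\ell-1$, and the queries have parameter at most $4\lambda$. Throughout
the recursion, $\lambda\le4^\ell\cdot2n^2=n^{O(1)}$. In total there are
$(\log n)^{O(\ell)}$ consecutive steps. As in Theorem~\ref{thm:level}, each has size
$n^{2^{O(\ell)}}$ and depth $(2^\ell\log n)^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Uniform circuits of size $S$ and depth $d$ can be evaluated in space polynomial in
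$d+\log S$~\cite{Bor77}. Apply this to Theorems~\ref{thm:level} and~\ref{thm:p}. A
$p$-group of degree $n$ lies in a direct product of iterated wreath products of at most
$\log_pn$ copies of $\Z_p$. Its derived length is therefore at most $\log_pn$, which
gives the last two claims.
\end{proof}

\section{Canonical forms}\label{sec:canon}

To \emph{canonize} an object $a$ under $G$ means to find $g\in G$ such that $a^g$ depends
only on the orbit of $a$ and on the given description of $G$ and its action. The
sequential method of Babai and Luks~\cite{BL83} finds the lexicographically least string
in the orbit, for an order of $\Omega$ adapted to the orbits and blocks. This form is out
of reach of \NC{} unless $\NC=\PT$.

\begin{theorem}
Computing the lexicographically least string in an orbit is \PT-hard. This holds for
$2$-groups of nilpotency class at most $2$ with orbits of size at most $4$, and for
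orders in which the orbits, and the blocks of a system of size-$2$ blocks, are intervals.
\end{theorem}
\begin{proof}
Take a circuit of constant gates and NAND gates, numbered in topological order. An element
of $G$ consists of a bit $x_k$ for each gate $k$ and a bit $c_k$ for each NAND gate. In the
product of $(x,c)$ and $(x',c')$, the first part is $x+x'$. For a NAND gate $k$ with inputs
$i$ and $j$, the second part has entry $c_k+c'_k+x_ix'_j$. This defines a $2$-group of class
at most $2$, generated by the unit vectors.

We list the orbits in the order of the gates, order each one lexicographically, and mark one
point in each. The string is $0$ on the marked points and $1$ elsewhere. A constant gate $k$
of value $b$ gets the orbit $\F_2$, with action $z\mapsto z+x_k$ and marked point~$b$. A NAND
gate gets two copies of $\F_2^2$, with marked points $(0,0)$ and $(0,1)$, and with the maps
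\[(u,z)\mapsto(u+x_i,\ z+c_k+ux_j),\qquad
  (u,z)\mapsto(u+x_j,\ z+c_k+x_ix_j+x_k+ux_i).\]
Substituting the product rule shows that both are actions. The pairs of points with equal
$u$ are blocks.

The least string moves each marked point, in turn, to the earliest possible position. For a
constant gate this forces $x_k=b$. For a NAND gate, $x_i$ and $x_j$ are already determined,
and the marked points go to $(x_i,c_k)$ and $(x_j,1+c_k+x_ix_j+x_k)$. This forces first
$c_k=0$ and then $x_k=1+x_ix_j$. So each $x_k$ is the value of gate~$k$. One last orbit
$\F_2$, on which the bit of the output gate acts by addition, displays the value of the
circuit.
\end{proof}

A different canonical form can be computed in parallel. The next theorem completes the proof
of Theorem~\ref{thm:main}.

\begin{theorem}
Vectors and subspaces can be canonized within the bounds of Theorem~\ref{thm:level}. For
fixed derived length, strings, hypergraphs and codes can be canonized in \NC.
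\end{theorem}
\begin{proof}
We repeat the induction, with the transporter algorithms available as subroutines. The
counterpart of $\INT(\ell)$ is to canonize an element of $G/G^{(\ell)}$ under the action of
$H_1\times H_2$ from Lemma~\ref{lem:int}. Our reductions combine subproblems in three ways,
and each has a canonical version.

\emph{Restriction along $\pi$.} Canonize $\pi(a)$, with result $a'$, and move $a$
accordingly. Compute generators of $G_{a'}$ by running the transporter algorithm on
$(a',a')$. They depend only on the orbit of the input, and the moved object is determined up
to $G_{a'}$. Continue under this group. All auxiliary modules and bases are constructed from
these generators and from objects already canonized.

\emph{Passing to a normal subgroup $H_0$ of small index.} Canonize $a^t$ under $H_0$ for all
$t$ in a transversal, and take the least result.

\emph{Intersecting two transporters.} We must canonize a pair $(a_1,a_2)$ of objects on
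which $G^{(\ell)}$ acts trivially. Canonize both in parallel, with results $a_i'=a_i^{g_i}$,
and compute the stabilizers $H_i$ from the~$a_i'$. Let $c=g_1^{-1}g_2$. The double coset
$H_1cH_2$ depends only on the orbit of the pair. Find $(x,y)\in H_1\times H_2$ such that
$c'=x^{-1}cy$ is canonical modulo $G^{(\ell)}$. Then $g_1x$ maps the pair to
$\bigl(a_1',(a_2')^{(c')^{-1}}\bigr)$, which is canonical. In Lemma~\ref{lem:transl} this
rule is used at level $\ell-1$.

Two steps select group elements directly. At the end of Lemma~\ref{lem:transl}, the coset
$v+T$ is canonical. We move $v$ to the member of this coset that vanishes at the pivot
positions of the spaces~$T_p$. In Lemma~\ref{lem:scalar}, the line $vK$ is canonical. Let
$v_0$ be the first vector of its reduced echelon basis, and write $v=v_0c$. The homomorphism
$c\mapsto(c^{E/q})_q$ is injective on $K^\times$. It maps $\theta(G)$ onto $\prod_qC_q$,
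because the groups $C_q$ have coprime orders. We choose the least element of each coset
$c^{E/q}C_q$ and reach these choices by a pointwise transporter.

Finally, the affine spaces passed to Lemma~\ref{lem:transl} need canonical origins. In
Algorithm~\ref{alg:vec} we take the member of $v+M_0J$ that vanishes at the pivot positions
of $M_0J$. In Lemma~\ref{lem:int} we maintain a canonical element $c_i$ of the current coset
$cG_i$, starting with $c_0=1$. We identify $c_iG_i/G_{i+1}$ with $L$ through $z\mapsto c_iz$.
The action of $(x,y)$ is still affine, and its linear part is still conjugation by~$y$. After
canonizing in $L$, we obtain $c_{i+1}$ by multiplying $c_i$ with the basis elements raised to
the canonical coordinates.

These changes affect only the constants in the reductions. The encodings in
Section~\ref{sec:appl} are injective and equivariant, so the claims for strings, hypergraphs
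and codes follow.
\end{proof}

\begin{thebibliography}{AKKT17}
\small
\bibitem[AKKT17]{AKKT17} V.~Arvind, J.~K\"obler, S.~Kuhnert, J.~Tor\'an. Finding small weight
isomorphisms with additional constraints is fixed-parameter tractable. IPEC 2017.
arXiv:1709.10063.
\bibitem[AKV05]{AKV05} V.~Arvind, P.~P.~Kurur, T.~C.~Vijayaraghavan. Bounded color multiplicity
graph isomorphism is in the \#L hierarchy. CCC 2005.
\bibitem[Bab16]{Bab16} L.~Babai. Graph isomorphism in quasipolynomial time. STOC 2016.
\bibitem[BL83]{BL83} L.~Babai, E.~M.~Luks. Canonical labeling of graphs. STOC 1983.
\bibitem[BLS87]{BLS87} L.~Babai, E.~M.~Luks, \'A.~Seress. Permutation groups in NC. STOC 1987.
\bibitem[Bor77]{Bor77} A.~Borodin. On relating time and space to size and depth.
\emph{SIAM J.\ Comput.}~6, 1977.
\bibitem[BGH82]{BGH82} A.~Borodin, J.~von zur Gathen, J.~Hopcroft. Fast parallel matrix and GCD
computations. \emph{Information and Control}~52, 1982.
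\bibitem[CL26]{CL26} M.~Chen, G.~Li. Graph isomorphism in $2^{o(\log^2n)}$ time via common
extensions of local bijections. arXiv:2612.35979, 2026.
\bibitem[Dix68]{Dix68} J.~D.~Dixon. The solvable length of a solvable linear group.
\emph{Math.~Z.}~107, 1968.
\bibitem[FT88]{FT88} F.~E.~Fich, M.~Tompa. The parallel complexity of exponentiating polynomials
over finite fields. \emph{J.~ACM}~35, 1988.
\bibitem[HJ26]{HJ26} M.~T.~Hajiaghayi, M.~JafariRaviz. Deterministic graph isomorphism in
$n^{o(\log n)}$ time. arXiv:2612.39483, 2026.
\bibitem[Lev26]{Lev26} M.~Levet. Parallel algorithms for group isomorphism via code equivalence.
arXiv:2604.13953, 2026.
\bibitem[Lub81]{Lub81} A.~Lubiw. Some NP-complete problems similar to graph isomorphism.
\emph{SIAM J.\ Comput.}~10, 1981.
\bibitem[Luk82]{Luk82} E.~M.~Luks. Isomorphism of graphs of bounded valence can be tested in
polynomial time. \emph{J.\ Comput.\ System Sci.}~25, 1982.
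\bibitem[Luk86]{Luk86} E.~M.~Luks. Parallel algorithms for permutation groups and graph
isomorphism. FOCS 1986.
\bibitem[Luk92]{Luk92} E.~M.~Luks. Computing in solvable matrix groups. FOCS 1992.
\bibitem[LM88]{LM88} E.~M.~Luks, P.~McKenzie. Parallel algorithms for solvable permutation
groups. \emph{J.\ Comput.\ System Sci.}~37, 1988.
\bibitem[MC87]{MC87} P.~McKenzie, S.~A.~Cook. The parallel complexity of abelian permutation
group problems. \emph{SIAM J.\ Comput.}~16, 1987.
\bibitem[Mil83]{Mil83} G.~L.~Miller. Isomorphism of graphs which are pairwise $k$-separable.
\emph{Information and Control}~56, 1983.
\bibitem[Mul87]{Mul87} K.~Mulmuley. A fast parallel algorithm to compute the rank of a matrix
over an arbitrary field. \emph{Combinatorica}~7, 1987.
\bibitem[P\'al82]{Pal82} P.~P.~P\'alfy. A polynomial bound for the orders of primitive solvable
groups. \emph{J.~Algebra}~77, 1982.
\bibitem[PPR20]{PPR20} D.~H.~Pham, K.~V.~Palem, M.~V.~Panduranga Rao. A polynomial time parallel
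algorithm for graph isomorphism using a quasipolynomial number of processors.
arXiv:2002.04638, 2020.
\bibitem[Tor04]{Tor04} J.~Tor\'an. On the hardness of graph isomorphism.
\emph{SIAM J.\ Comput.}~33, 2004.
\bibitem[Wol82]{Wol82} T.~R.~Wolf. Solvable and nilpotent subgroups of $\mathrm{GL}(n,q^m)$.
\emph{Canad.\ J.\ Math.}~34, 1982.
\end{thebibliography}

\end{document}
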